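\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\converges}{\mathord{\downarrow}}
\newcommand{\cat}{{}^\frown}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\newcommand{\uc}{_{\mathrm{uc}}}
\newcommand{\nc}{_{\mathrm{nc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[C.e.\ sets of minimal coarse degree]{Computably Enumerable Sets \\ of Minimal Coarse Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $B$ is \emph{coarsely reducible} to a set $A$ if every set that agrees with $A$ with asymptotic density $1$ computes a set that agrees with $B$ with density $1$. We study the degrees of c.e.\ sets under this reducibility and its uniform version. We show that there is a c.e.\ set of minimal coarse degree, so the Sacks density and splitting theorems fail for both reducibilities. More generally, every finite distributive lattice is isomorphic to an initial segment of the coarse degrees consisting entirely of degrees of c.e.\ sets. It follows that the theory of the c.e.\ coarse degrees is undecidable, and that two c.e.\ sets can form a minimal pair, which answers a question of Hirschfeldt. The sets we build have coarse computability bound $1$ and can be found in every promptly simple Turing degree.
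\end{abstract}

\maketitle

\section{Introduction}

Coarse computability is a model of computation in which an algorithm is allowed to make mistakes, provided they are rare in the sense of asymptotic density. For $X \subseteq \omega$, the \emph{upper density} of $X$ is
\[
\overline{\rho}(X) = \limsup_n \frac{|X \cap [0,n)|}{n}.
\]

\begin{definition}[\cite{JS,HJMS}]
A set $D$ is a \emph{coarse description} of $A$ if $\overline{\rho}(A \triangle D) = 0$, and $A$ is \emph{coarsely computable} if some such $D$ is computable. The \emph{coarse computability bound} of $A$ is
\[
\gamma(A) = 1 - \inf \{\overline{\rho}(A \triangle C) : C \text{ is computable}\}.
\]
\end{definition}

Much is known about how these notions interact with Turing reducibility. For instance, Hirschfeldt, Jockusch, McNicholl, and Schupp \cite{HJMS}, building on \cite{DJS}, showed that c.e.\ sets that have $\gamma(A) = 1$ without being coarsely computable occur in all nonzero c.e.\ Turing degrees. Monin \cite{Mo} proved that the infimum of $\gamma$ over a Turing degree is always $0$, $\frac12$, or $1$. However, changing a set on a set of density $0$ can change its Turing degree. The following reducibilities are not affected by such changes.

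\begin{definition}[\cite{DI,HJKS}]
Write $B \leq\nc A$ if every coarse description of $A$ computes a coarse description of $B$. Write $B \leq\uc A$ if a single Turing functional does this for all coarse descriptions of $A$. The associated degrees are the \emph{nonuniform} and the \emph{uniform coarse degrees}. A coarse degree is \emph{c.e.}\ if it contains a c.e.\ set.
\end{definition}

In both structures the least degree consists of the coarsely computable sets. The Turing degrees embed into both \cite{DI,HJKS}, by a map that takes c.e.\ sets to c.e.\ sets. One may therefore ask whether the basic theorems on the c.e.\ Turing degrees extend to the c.e.\ coarse degrees. These include Muchnik's theorem that no c.e.\ degree is minimal and its two strengthenings, the splitting and density theorems of Sacks (see \cite{S}).

Hirschfeldt, Jockusch, Kuyper, and Schupp \cite{HJKS} obtained minimal pairs of coarse degrees from sufficiently random sets, and Hirschfeldt \cite[Open Question 8]{H} asked whether there is a minimal pair of $\Delta^0_2$ sets. The existence of a minimal coarse degree has been discussed by Royer \cite{R}, and we claim no priority for it. Our concern is with what c.e.\ sets can do, and our main result is the following.

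\begin{theorem}\label{main}
Let $L$ be a finite distributive lattice. There are c.e.\ sets $A_x$ for $x \in L$, each with $\gamma(A_x) = 1$, such that the following hold.
\begin{itemize}
\item[(i)] If $x \leq y$ then $A_x \leq\uc A_y$, and if $x \nleq y$ then $A_x \nleq\nc A_y$.
\item[(ii)] If $B$ is any set and $B \leq\nc A_y$, then $B \equiv\uc A_x$ for some $x \leq y$.
\end{itemize}
Thus, in both the uniform and the nonuniform coarse degrees, the degrees of the $A_x$ form an initial segment isomorphic to $L$.
\end{theorem}

Taking $L$ to be the Boolean algebra with two or four elements, we obtain the following.

\begin{corollary}
The following hold in both the uniform and the nonuniform coarse degrees.
\begin{itemize}
\item[(i)] There is a c.e.\ set of minimal degree. Hence the c.e.\ degrees are not dense, and some nonzero c.e.\ degree is not the join of two smaller degrees.
\item[(ii)] There are two c.e.\ sets whose degrees form a minimal pair.
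\end{itemize}
\end{corollary}

Lachlan \cite{L1} realized the finite distributive lattices as initial segments of the Turing degrees, where the nonzero degrees involved cannot be c.e. For c.e.\ sets, the closest precedents concern much stronger reducibilities. They are Lachlan's work \cite{L2} on initial segments of the c.e.\ many-one degrees and the c.e.\ minimal truth-table degrees of Marchenkov \cite{Ma}. From constructions of that kind we take the idea of making later markers move together with earlier ones. Here the markers will move continuously.

We measure errors one interval at a time. Let $I_b = [2^b - 1, 2^{b+1} - 1)$ and
\[
d_b(X,Y) = 2^{-b}\,|(X \triangle Y) \cap I_b|.
\]
It is shown in \cite[Section 5]{HJMS} that $\overline{\rho}(X \triangle Y)$ and $\limsup_b d_b(X,Y)$ are within a factor of $2$ of each other. In particular, $D$ is a coarse description of $A$ if and only if $d_b(A,D) \to 0$. The next lemma is the core of the proof of a theorem of Joe Miller \cite[Theorem 5.8]{HJMS}.

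\begin{lemma}[Miller]\label{glue}
From $C_0, \dots, C_b \subseteq I_b$ we can compute a set $C \subseteq I_b$ with the following property. For every set $B$ and every $n \leq b$, if $d_b(C_k,B) \leq 2^{-k}$ for all $k \leq n$, then $d_b(C,B) \leq 3 \cdot 2^{-n}$.
\end{lemma}

\begin{proof}
Let $C = C_N$ for the greatest $N \leq b$ such that $d_b(C_k,C_N) \leq 2^{1-k}$ for all $k < N$. The hypothesis implies that $N \geq n$, so $d_b(C,C_n) \leq 2^{1-n}$.
\end{proof}

Our notation for computability theory follows \cite{S}. On input $b$, our Turing functionals output a subset of $I_b$, so a total output is identified with a set. A computation that converges within $s$ steps queries its oracle only below $s$.

\section{Coarse reducibility and continuity}

It is convenient to replace sets by sequences of real numbers. We call the arguments of such a sequence its \emph{coordinates}. We write $\|y\| = \sup_c |y(c)|$, and we write $y \approx z$ if $y(c) - z(c) \to 0$. Sequences of rationals will be used as oracles.

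Let $\F(y)$ be the set that contains exactly the first $\lfloor 2^c y(c) \rfloor$ elements of each $I_c$, where $y(c)$ is first replaced by the nearest point of $[0,1]$. Suppose that $a \in [0,1]^\omega$. If $y \approx a$, then $\F(y)$ is a coarse description of $\F(a)$. Conversely, if $D$ is a coarse description of $\F(a)$, then the rational sequence $y_D(c) = d_c(D,\emptyset)$ satisfies $y_D \approx a$.

The next theorem replaces a nonuniform reduction by one functional that is total and asymptotically continuous near $a$. The forcing in its proof is similar to that in the compactness theorem of \cite[Theorem 3.7]{HJKS}.

\begin{theorem}\label{cont}
Let $a$ be a sequence of rationals in $[0,1]$ and let $B \leq\nc \F(a)$. There are a Turing functional $\Psi$ and a rational $\delta > 0$ such that the following hold for every real sequence $z \approx a$ with $\|z - a\| \leq \delta$.
\begin{itemize}
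\item[(i)] If $z$ is rational, then $\Psi^z$ is total.
\item[(ii)] For every $\epsilon > 0$ there are $\zeta > 0$ and $N$ with the following property. If $b \geq N$, $q$ is a rational sequence, $\Psi^q(b)\converges$, and $|q(c) - z(c)| \leq \zeta$ for all $c$ queried in this computation, then $d_b(\Psi^q(b),B) \leq \epsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
In this proof a \emph{string} is a finite sequence of rationals. A \emph{condition} is a pair $(\xi,r)$, where $\xi$ is a string and $r > 0$ is rational. A string $\pi$ is \emph{$(\xi,r)$-near} a sequence $z$ if $\pi$ extends $\xi$ and $|\pi(c) - z(c)| < r$ whenever $|\xi| \leq c < |\pi|$. It \emph{obeys} $(\xi,r)$ if it is $(\xi,r)$-near $a$. A condition $(\xi',r')$ \emph{extends} $(\xi,r)$ if $\xi'$ obeys $(\xi,r)$ and $r' \leq r$.

We claim that there are a functional $\Phi$ and a condition $(\xi_0,r_0)$ such that every extension $(\xi,r)$ of $(\xi_0,r_0)$ has the following properties.
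\begin{itemize}
\item[(a)] For each $b$ there is a $\pi$ obeying $(\xi,r)$ with $\Phi^\pi(b)\converges$.
\item[(b)] For each $\epsilon > 0$ there are an extension $(\xi',r')$ of $(\xi,r)$ and an $N$ such that $d_b(\Phi^\pi(b),B) \leq \epsilon$ whenever $\pi$ obeys $(\xi',r')$, $b \geq N$, and $\Phi^\pi(b)\converges$.
\end{itemize}
Suppose not. Build a sequence of conditions, each extending the last, whose radii tend to $0$ and whose strings have an infinite union $y$. For each functional $\Phi$, pass at some step to a condition where (a) or (b) fails. If (a) fails, then $\Phi^y$ is not total. If (b) fails for $\epsilon$, we can use infinitely many later steps to ensure that $d_b(\Phi^y(b),B) > \epsilon$ for infinitely many $b$. Then $y \approx a$ and $y$ computes no coarse description of $B$. This contradicts $B \leq\nc \F(a)$ and proves the claim.

Let $\delta = r_0/8$. A \emph{candidate} is a triple $(\xi,r,N)$ such that $\xi$ extends $\xi_0$, the number $r \in (0,\delta]$ is rational, and $N \in \omega$. Fix an effective list of the candidates. A real sequence $z$ \emph{$k$-rejects} $(\xi,r,N)$ if one of the following holds.
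\begin{itemize}
\item[(R1)] $|\xi(c) - z(c)| > 4\delta$ for some $c$ with $|\xi_0| \leq c < |\xi|$.
\item[(R2)] There are $l \geq N$ and strings $\pi,\pi'$, both $(\xi,2r)$-near $z$, such that $\Phi^\pi(l)$ and $\Phi^{\pi'}(l)$ converge and $d_l(\Phi^\pi(l),\Phi^{\pi'}(l)) > 2^{-k-1}$.
\end{itemize}

For a rational sequence $q$, compute $\Theta_k^q(b)$ as follows. Take the first candidate $(\xi,r,N)$ such that (R1) fails for $q$ and no witness to (R2) for $q$ with $l < b$ appears in the first $b$ steps of a search. We search the possible witnesses in an order independent of $q$. Some candidate qualifies, since $(\xi_0,\delta,b)$ does. Now search for a string $\pi$ that is $(\xi,r)$-near $q$ with $\Phi^\pi(b)\converges$, and output $\Phi^\pi(b)$. Let $\Psi^q(b)$ be the result of applying Lemma \ref{glue} to $\Theta_0^q(b), \dots, \Theta_b^q(b)$.

Fix $z \approx a$ with $\|z - a\| \leq \delta$. We first note the following fact.
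\begin{itemize}
\item[($*$)] If (R1) fails for $z$ and $(\xi,r,N)$, then there is an extension of $(\xi_0,r_0)$ such that every string obeying it is $(\xi,r)$-near $z$.
\end{itemize}
Indeed, let $\xi'$ be $(\xi,r)$-near $z$ and so long that $|z(c) - a(c)| < r/2$ for all $c \geq |\xi'|$. Beyond $\xi_0$, the entries of $\xi'$ are within $5\delta < r_0$ of those of $a$, so $(\xi',r/2)$ is as required. If $z$ is rational, then ($*$) and (a) show that every $\Theta_k^z$ is total. This proves (i).

Now fix $k$. Apply (b) to $(\xi_0,\delta)$ with $\epsilon = 2^{-k-2}$ to obtain a condition $(\xi_1,4r_1)$ and a number $N_1$. By appending values of $a$ to $\xi_1$, we may assume that $|z(c) - a(c)| < r_1$ for all $c \geq |\xi_1|$. If $\|q - z\| \leq r_1$, then $q$ does not $k$-reject $(\xi_1,r_1,N_1)$. This is because $\xi_1$ is within $3\delta$ of $q$ beyond $\xi_0$, and every string that is $(\xi_1,2r_1)$-near $q$ obeys $(\xi_1,4r_1)$.

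Let $H$ be the finite set of candidates up to and including this one. Choose $\zeta > 0$ smaller than the radius of each member of $H$. A rejection is witnessed by finitely many strict inequalities. So we may also assume that each member of $H$ that is $k$-rejected by $z$ is $k$-rejected, with the same witness, by every $q$ with $\|q - z\| \leq \zeta$.

Then for all large $b$ and all such $q$, the candidate $(\xi,r,N)$ chosen in computing $\Theta_k^q(b)$ belongs to $H$ and is not $k$-rejected by $z$. Any string $\pi$ found by this computation is $(\xi,2r)$-near $z$. By ($*$), (b), and (a), for all large $b$ there is also a string $\pi'$ that is $(\xi,r)$-near $z$ with $d_b(\Phi^{\pi'}(b),B) \leq 2^{-k-1}$. Since (R2) fails for $z$, we get
\[
d_b(\Theta_k^q(b),B) \leq 2^{-k}
\]
if $\Theta_k^q(b)\converges$. As $H$ is finite, how large $b$ must be does not depend on $q$.

Given $\epsilon$, apply this conclusion to all $k \leq n$, where $3 \cdot 2^{-n} \leq \epsilon$. Lemma \ref{glue} then gives (ii) for those $q$ that are close to $z$ on all coordinates. The general case follows by changing $q$ on the coordinates that are not queried.
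\end{proof}

\section{Building the c.e.\ sets}\label{construction}

We may assume that the lattice $L$ has at least two elements. By Birkhoff's representation theorem, we may take it to be the lattice of downward closed subsets of a finite partial order $(P,\preceq)$, with $P = \{0, \dots, \kappa - 1\}$. The \emph{type} of a coordinate is its residue modulo $\kappa$. For $U \subseteq P$, let $z^U$ be the result of setting to $0$ all coordinates of $z$ whose types are not in $U$. We build a rational sequence $a$ by computable approximation from below, and for downward closed $U$ we let
\[
A_U = \F(a^U).
\]

The idea is as follows. Each marker controls a real parameter, and raising the parameter raises finitely many coordinates of $a$. By Theorem \ref{cont}, we can compute the effect of a small change of parameters on a reduction before making the change. A marker tries to make any two values of its parameter produce outputs whose distance is at least a fixed multiple of their difference. To do so, it looks for a short movement of later markers that alters the output. It then moves these markers to the start of that movement and ties the movement to its own parameter. If almost all markers succeed, the parameters can be recovered approximately from the output. If they keep failing, the output hardly depends on the parameters.

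We now give the details. Fix a computable map $n \mapsto (p_n,i_n)$ that takes each value in $P \times \omega$ infinitely often. At the end of stage $s$ we have a finitely supported rational sequence $a_s$ and a finite list of \emph{markers} $M_0, M_1, \dots$. The marker $M_n$ in position $n$ has \emph{label} $(p_n,i_n)$ and \emph{type} $p_n$. It also has a \emph{base coordinate} $c_n > n$ of type $p_n$, a \emph{size} $h_n \in \{0, 2^{-i_n}\}$, and a \emph{path} $f_n : [0,h_n] \to \mathbb{R}^\omega$ with $f_n(0) = 0$. The marker is \emph{live} if $h_n > 0$ and \emph{spent} otherwise. Its \emph{support} is the set of coordinates on which $f_n$ is not identically $0$. We maintain the following properties.
\begin{itemize}
\item[(M1)] Each coordinate of $f_n$ is nondecreasing, $1$-Lipschitz, and piecewise linear with rational data.
\item[(M2)] The supports are finite and pairwise disjoint. Each coordinate in the support of $M_n$ is at least $c_n$ and has type $\succeq p_n$.
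\item[(M3)] If $M_n$ is live, then $a_s(c_n) = 0$ and $f_n(t)(c_n) = t$ for all $t$.
\end{itemize}

A \emph{setting} $\sigma$ assigns a number $\sigma_j \in [0,h_j]$ to each marker $M_j$. It determines the sequence
\[
X_s(\sigma) = a_s + \sum_j f_j(\sigma_j).
\]
If $\sigma$ is given only on an initial segment of the list, its other entries are taken to be $0$. By (M1) and (M2), $\|X_s(\sigma) - X_s(\tau)\| \leq \max_j |\sigma_j - \tau_j|$.

Let $\Phi_0, \Phi_1, \dots$ list the Turing functionals, and let $(\Psi_e,\delta_e)$ list the pairs consisting of a Turing functional and a positive rational. Let $G(e,n)$ be the finite set of settings $\sigma$ of $M_0, \dots, M_n$ such that each $\sigma_j$ is a multiple of $2^{-n}$, and $\sigma_j = 0$ whenever $h_j > \delta_e$. This set will not change while $M_n$ remains in the list.

The marker $M_n$ has finitely many \emph{tasks}, each of which it performs at most once. For each kind of task we say when it is \emph{available} at stage $s+1$, if not yet performed, and how it is performed.

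\smallskip
\emph{Convergence.} There is one such task for each $e \leq n$. It is available if $\Psi_e^{X_s(\sigma)}(n)$ converges within $s$ steps for every $\sigma \in G(e,n)$. To perform it, \emph{record} each of these computations for the corresponding $\sigma$.

\smallskip
\emph{Separation.} For each $e \leq n$, each $m$ with $1 \leq m \leq n$, and each pair $\sigma,\tau \in G(e,n)$ with $\eta = \tau_n - \sigma_n > 0$, there is an \emph{$(e,m)$-task}. It is available if there are $b \in [n,s]$ and settings $u,v$ of the markers after $M_n$, whose entries are multiples of $2^{-s}$, such that
\begin{equation}\label{step}
0 \leq v_j - u_j \leq \eta \text{ for all } j > n, \quad \text{and} \quad v_j = u_j \text{ unless } p_j \succeq p_n,
\end{equation}
and
\begin{equation}\label{sep}
d_b\bigl(\Psi_e^{X_s(\sigma \cat u)}(b), \Psi_e^{X_s(\tau \cat v)}(b)\bigr) \geq \frac{\eta}{m},
\end{equation}
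with both computations converging within $s$ steps. To perform it, let $\theta$ be the function that is $0$ up to $\sigma_n$, is $1$ from $\tau_n$ on, and is linear in between. Let $a_{s+1} = a_s + \sum_{j > n} f_j(u_j)$, and replace $f_n(t)$ by
\[
f_n(t) + \sum_{j > n} \Bigl( f_j\bigl(u_j + \theta(t)(v_j - u_j)\bigr) - f_j(u_j) \Bigr).
\]
Thus $X_{s+1}(\sigma) = X_s(\sigma \cat u)$ and $X_{s+1}(\tau) = X_s(\tau \cat v)$. Record the two computations in \eqref{sep} for $\sigma$ and $\tau$, respectively.

\smallskip
\emph{Diagonalization.} A live marker has one such task. Let $K = \{p \in P : p \not\succeq p_n\}$. The task is available if $\Phi_{i_n}^{a_s^K}(c_n)$ converges within $s$ steps, say to $S \subseteq I_{c_n}$. To perform it, choose $t \in \{0,h_n\}$ at distance at least $h_n/2$ from $2^{-c_n}|S|$. Let $a_{s+1} = a_s + f_n(t)$, and replace $M_n$ by a new spent marker with the same base coordinate.

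\smallskip
The construction is as follows.

\emph{Stage} $0$. Let $a_0 = 0$ and let the list be empty.

\emph{Stage} $s+1$. If some marker has an available task, then the first such marker $M_n$ \emph{acts}. It performs one available task, and all markers after it are removed from the list. Otherwise, append a marker in the first vacant position $n$, with base coordinate $\kappa(s+1) + p_n$. It is spent if the list already contains a live marker with the same label. If not, it is live, and its path is given by (M3) on its base coordinate and is $0$ elsewhere. Data not mentioned are unchanged.

\smallskip
Properties (M1)--(M3) are preserved, in the case of separation because of \eqref{step}. Say that position $n$ is \emph{settled} at stage $s$ if at the end of stage $s$ the positions up to $n$ are occupied by markers that never act again. These markers then stay in the list forever, and we call them \emph{final}.

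\begin{lemma}\label{finite}
Every position is eventually settled. Each $a_s(c)$ is nondecreasing in $s$ and eventually constant.
\end{lemma}

\begin{proof}
Suppose that all positions before $n$ are settled. If position $n$ is vacant, it is filled at the next stage. From then on its marker is replaced at most once, and each marker has finitely many tasks. So position $n$ is eventually settled. After that, $a_s$ changes only on the supports of later markers, and hence only above $n$.
\end{proof}

Let $a = \lim_s a_s$. Then each $A_U$ is c.e. Let $Z_s = [0,\kappa(s+1))$, which contains all base coordinates assigned by the end of stage $s$. The \emph{true setting} at stage $s$ is given by $t_j = a(c_j)$ if $M_j$ is live at the end of that stage, and $t_j = 0$ if it is spent. By (M3), $t_j = 0$ if $M_j$ is final.

\begin{lemma}\label{true}
Let $t$ be the true setting at stage $s$.
\begin{itemize}
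\item[(i)] Each $t_j$ is in $[0,h_j]$, and $X_s(t)$ agrees with $a$ on $Z_s$.
\item[(ii)] Suppose that $M_n$ is in the list at the end of stage $s$ and has recorded a computation for $\sigma$. On the coordinates queried in this computation, its oracle agrees with $X_s(\sigma)$, and $a$ agrees with $X_s(t_0, \dots, t_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
When a marker acts, the set of sequences determined by settings can only shrink. Appending a marker affects only a new coordinate. So for every $s' \geq s$, the sequence $a_{s'} = X_{s'}(0)$ agrees on $Z_s$ with $X_s(\sigma)$ for some setting $\sigma$. The same is therefore true of $a$, and (M3) forces the corresponding setting to be $t$. This proves (i).

For (ii), let the computation be recorded at stage $r + 1 \leq s$, so that all its queries are below $r$. Since then no earlier marker has acted and $M_n$ has not diagonalized. Each marker that has since followed $M_n$ in the list was appended after stage $r+1$ and has its support above $r$. Hence $a_s$ and $f_0, \dots, f_n$ have not changed below $r$ since the end of stage $r+1$, and the later markers contribute nothing to $X_s(t)$ below $r$.
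\end{proof}

Only base coordinates are ever raised, so (i) also shows that $a \in [0,1]^\omega$.

No two final live markers have the same label. Hence for each $\delta > 0$ only finitely many final markers have size greater than $\delta$.

\begin{lemma}\label{gamma}
For every downward closed $U$, we have $\gamma(A_U) = 1$.
\end{lemma}

\begin{proof}
Fix a rational $\delta > 0$. Choose $n$ so that all final markers after position $n$ have size at most $\delta$, and choose $s_0$ at which position $n$ is settled. Given $c$, search for $s \geq s_0$ such that $c \in Z_s$ and $c$ is not in the support of a marker of size greater than $\delta$ after position $n$. The search ends, since $c$ can belong only to supports of markers in positions below $c$. By Lemma \ref{true}, $|a(c) - a_s(c)| \leq \delta$. Thus $a$, and hence $a^U$, is a uniform limit of computable rational sequences.
\end{proof}

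We can now prove part (i) of Theorem \ref{main}.

\begin{lemma}\label{order}
Let $U$ and $V$ be downward closed. If $U \subseteq V$ then $A_U \leq\uc A_V$. Otherwise, $A_U \nleq\nc A_V$.
\end{lemma}

\begin{proof}
If $U \subseteq V$, simply empty the intervals $I_c$ for which the type of $c$ is not in $U$.

Now let $p \in U \setminus V$, and let $K = \{p' : p' \not\succeq p\}$, so that $V \subseteq K$. Suppose that $A_U \leq\nc A_V$. Then some $\Phi_i^{a^K}$ is a coarse description of $A_U$.

We show by induction on the positions $n$ with label $(p,i)$ that the last marker appended in position $n$ is live and diagonalizes. When it is appended, all earlier markers are final, and by induction those with label $(p,i)$ are spent. So it is live. If it never diagonalized, its diagonalization task would be available at all large stages, contrary to Lemma \ref{finite}.

Suppose it diagonalizes at stage $s+1$. By (M2), this action changes no coordinate with type in $K$. Afterward, only coordinates in the supports of markers appended later can change. So the computation it used is correct, and $a(c_n)$ is at distance at least $2^{-i-1}$ from $2^{-c_n}|\Phi_i^{a^K}(c_n)|$. This happens for infinitely many coordinates $c_n$ of type $p$, contradicting the choice of $i$.
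\end{proof}

\section{Initial segments of the coarse degrees}

We now prove part (ii) of Theorem \ref{main}. Suppose that $B \leq\nc A_V$. Choose a downward closed $U \subseteq V$ that is minimal under inclusion with $B \leq\nc A_U$. We will show that $B \equiv\uc A_U$.

Apply Theorem \ref{cont} to $a^U$, and compose the resulting functional with the map $q \mapsto q^U$. We obtain an $e$ such that $\Psi = \Psi_e$ and $\delta = \delta_e$ satisfy the conclusion of that theorem for $a$, and $\Psi$ queries only coordinates with types in $U$. Since $U$ is downward closed, (M2) implies that markers with types outside $U$ have no effect on $\Psi$.

Fix $n_* \geq e$ such that all final markers after position $n_*$ have size at most $\delta$, and fix a stage $s_*$ at which position $n_*$ is settled. Say that $(s,n)$ is \emph{clean} if $s \geq s_*$, $n > n_*$, and at the end of stage $s$ the positions in $(n_*,n]$ are occupied by markers of size at most $\delta$. For each $n > n_*$, the pair $(s,n)$ is clean for all large $s$.

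For $b > n_*$, the final marker $M_b$ performs its convergence task for $e$. To see this, let $\sigma \in G(e,b)$. The sequence $z = a + \sum_{j \leq b} f_j(\sigma_j)$, formed with the final paths, is rational, differs finitely from $a$, and satisfies $\|z - a\| \leq \delta$. So $\Psi^z(b)\converges$, and $X_s(\sigma)$ agrees with $z$ on the use of this computation for all large $s$. If the task were never performed, it would be available at all large stages.

We can therefore compute the least stage $s(b) > b$ such that $(s(b),b)$ is clean and the current $M_b$ has performed this task. Let $G_b$ be the set $G(e,b)$ at that stage, and for $\sigma \in G_b$ let
\[
T_b(\sigma) = \Psi^{X_{s(b)}(\sigma)}(b).
\]
By Lemma \ref{true}, these are the recorded values, so the finite tables $T_b$ are uniformly computable.

A \emph{prefix} is a setting $\tau \in G(e,n)$ of the final markers $M_0, \dots, M_n$, where $n \geq n_*$. Let $y$ be a rational sequence, and let $b > n$ be such that position $n$ is settled at stage $s(b)$. Define $\sigma^b(\tau,y) \in G_b$ to be the extension of $\tau$ whose $j$th entry, for $n < j \leq b$, is the multiple of $2^{-b}$ in $[0,h_j]$ nearest to $y(c_j)$. Here $h_j$ and $c_j$ are taken at stage $s(b)$, and ties are broken downward.

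\begin{lemma}\label{tables}
If $\tau$ is a prefix and $y \approx a$ is rational, then $d_b(T_b(\sigma^b(\tau,y)),B) \to 0$.
\end{lemma}

\begin{proof}
Write $\sigma^b$ for $\sigma^b(\tau,y)$. Let $t^b$ be the true setting and let $f^b_j$ be the paths at stage $s(b)$. Let $f_j$ be the final paths. If $j \leq b$ is beyond the prefix, then
\[
|\sigma^b_j - t^b_j| \leq \epsilon_j, \quad \text{where } \epsilon_j = 2^{-j} + 2 \sup_{c > j} |y(c) - a(c)|.
\]
Note that $\epsilon_j \to 0$. For fixed $j$ and large $b$, position $j$ is settled at stage $s(b)$, so $f^b_j = f_j$ and $t^b_j = 0$. It follows that $\sigma^b_j$ tends to a limit $w_j \leq \delta$ as $b \to \infty$, and that $w_j \leq \epsilon_j$ beyond the prefix. Hence
\[
z = a + \sum_j f_j(w_j)
\]
satisfies $z \approx a$ and $\|z - a\| \leq \delta$.

By Lemma \ref{true}, on the coordinates queried in computing $T_b(\sigma^b)$ we have
\[
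X_{s(b)}(\sigma^b) = a + \sum_{j \leq b} \bigl(f^b_j(\sigma^b_j) - f^b_j(t^b_j)\bigr).
\]
Fix $N$ beyond the prefix. As $b \to \infty$, the terms with $j \leq N$ in this sum converge in norm to the corresponding terms in the definition of $z$. Since supports are disjoint, the rest of each of the two sums has norm at most $\sup_{j > N} \epsilon_j$. So the distance from $X_{s(b)}(\sigma^b)$ to $z$ on the queried coordinates tends to $0$. Now apply Theorem \ref{cont}(ii).
\end{proof}

\begin{lemma}\label{down}
$B \leq\uc A_U$.
\end{lemma}

\begin{proof}
Let $\tau$ be the zero setting of $M_0, \dots, M_{n_*}$. Given a coarse description $D$ of $A_U$, let $y = (y_D)^U$, and output $T_b(\sigma^b(\tau,y))$ on $I_b$ for each $b > n_*$. Markers with types outside $U$ have no effect, so the output is unchanged if we replace $y$ by $y + a^{P \setminus U} \approx a$. By Lemma \ref{tables}, it is a coarse description of $B$.
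\end{proof}

The next lemma is where we use the minimality of $U$. As in the argument on $1$-generic sets in \cite[Section 5]{HJMS}, we let $\emptyset'$ find a condition that prevents large splittings and then combine the resulting approximations.

\begin{lemma}\label{complete}
For each $p \in U$ there is an $m_p \geq 1$ such that all but finitely many final markers of type $p$ perform all of their $(e,m_p)$-tasks.
\end{lemma}

\begin{proof}
Suppose that this fails for $p$, and let $U' = \{p' \in U : p' \not\succeq p\}$. We show that $B \leq\nc A_{U'}$, contradicting the minimality of $U$.

For a setting $v$ of some markers, let $v^-$ be the result of changing to $0$ the entries for markers of type $\succeq p$. Call $(n,\tau,N)$ an \emph{$m$-certificate} if $n_* \leq n < N$, position $n$ is settled at stage $N$, we have $\tau \in G(e,n)$ at that stage, and
\begin{equation}\label{flat}
d_b\bigl(T_b(\tau \cat v), T_b(\tau \cat v^-)\bigr) \leq \frac{4}{m} \quad \text{whenever } b \geq N \text{ and } \tau \cat v \in G_b.
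\end{equation}
Being an $m$-certificate is a $\Pi^0_1$ property, uniformly in $m$.

We claim that an $m$-certificate exists for each $m \geq 1$. By assumption, some final marker $M_n$ of type $p$ with $n \geq n_*$ has an $(e,m)$-task that it never performs. Let $\sigma$, $\tau$, and $\eta$ be as in that task, and choose a stage $N > n$ at which position $n$ is settled. Let $b \geq N$, and suppose that $u$ and $v$ satisfy \eqref{step} and that $\tau \cat u, \tau \cat v \in G_b$. Then $\sigma \cat u \in G_b$, and
\[
d_b\bigl(T_b(\sigma \cat u), T_b(\tau \cat v)\bigr) < \frac{\eta}{m}.
\]
Otherwise the task would be available at stage $s(b)+1$, and one of $M_0, \dots, M_n$ would act. The same inequality holds with $u$ in place of $v$, so
\begin{equation}\label{small}
d_b\bigl(T_b(\tau \cat u), T_b(\tau \cat v)\bigr) < \frac{2\eta}{m}.
\end{equation}

Now take any $v$ with $\tau \cat v \in G_b$. Define $v^l$ by $v^l_j = \min(v_j, l\eta)$ if $p_j \succeq p$ and $v^l_j = v_j$ otherwise. Since $\eta$ is a multiple of $2^{-n}$, each $\tau \cat v^l$ is in $G_b$. These settings lead from $v^0 = v^-$ to $v$ in at most $\lceil 1/\eta \rceil \leq 2/\eta$ steps, and \eqref{small} applies to each step. Thus \eqref{flat} holds, which proves the claim.

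Using $\emptyset'$, we can find a $2^{k+3}$-certificate $(n_k,\tau^k,N_k)$ for each $k$. Fix a computable approximation to this sequence. Let $D$ be a coarse description of $A_{U'}$, and let $y = (y_D)^{U'}$. Let $C_{k,b} = T_b(\sigma^b(\tau,y))$, where $\tau$ is the stage $b$ approximation to $\tau^k$. If the recipe for $\sigma^b(\tau,y)$ does not produce a member of $G_b$, let $C_{k,b} = \emptyset$ instead. These finite sets are uniformly computable from $D$.

Let $\widehat{y} = y + a^{P \setminus U'}$, so that $\widehat{y} \approx a$. Fix $k$, let $b$ be large, and write $\sigma^b(\tau^k,\widehat{y}) = \tau^k \cat v$. The settings $\tau^k \cat v^-$ and $\sigma^b(\tau^k,y)$ differ only at markers with types outside $U$, so $C_{k,b} = T_b(\tau^k \cat v^-)$. By \eqref{flat} and Lemma \ref{tables}, for all large $b$ we have
\[
d_b(C_{k,b},B) \leq 2^{-k-1} + d_b\bigl(T_b(\tau^k \cat v),B\bigr) \leq 2^{-k}.
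\]
Applying Lemma \ref{glue} to $C_{0,b}, \dots, C_{b,b}$ for each $b$, we obtain a $D$-computable coarse description of $B$.
\end{proof}

\begin{lemma}\label{up}
$A_U \leq\uc B$.
\end{lemma}

\begin{proof}
Choose $n_1 \geq n_*$ larger than the numbers $m_p$ and the positions of the exceptional markers in Lemma \ref{complete}. Choose a stage $s_1 \geq s_*$ at which position $n_1$ is settled. Given a coarse description $D$ of $B$, we uniformly compute a rational sequence $y \approx a^U$. Then $\F(y)$ is a coarse description of $A_U$.

If the type of $c$ is not in $U$, let $y(c) = 0$. Otherwise, by (M2), any marker whose support contains $c$ has type in $U$. Search for $s \geq s_1$ such that $c \in Z_s$ and one of the following holds at the end of stage $s$.
\begin{enumerate}
\item No marker after position $n_1$ has $c$ in its support.
\item For some $n > n_1$, the coordinate $c$ is in the support of $M_n$, the pair $(s,n)$ is clean, and $M_n$ has performed all of its $(e,m_{p_n})$-tasks.
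\end{enumerate}
One of these holds once the positions below $c$ are settled, so the search ends. In case (1), let $y(c) = a_s(c)$, which equals $a(c)$ by Lemma \ref{true}.

In case (2), write $m = m_{p_n}$. For $\sigma \in G(e,n)$, let $E(\sigma)$ be the maximum of $d_b(\Psi^{X_s(\sigma)}(b),D)$ over the computations that $M_n$ has recorded for $\sigma$ in its $(e,m)$-tasks, or $0$ if there are none. Choose $\sigma$ minimizing $E(\sigma)$, and let
\[
y(c) = a_s(c) + f_n(\sigma_n)(c).
\]

To estimate the error, let $t$ be the true setting at stage $s$, and obtain $\tau$ by rounding $t_0, \dots, t_n$ down to multiples of $2^{-n}$. Since $(s,n)$ is clean and $t_j = 0$ for $j \leq n_*$, we have $\tau \in G(e,n)$. Each computation recorded for $\tau$ has input at least $n$. By Lemma \ref{true}, its oracle is within $2^{-n}$ of $a$ on the queried coordinates. Theorem \ref{cont}(ii) with $z = a$, together with $d_b(B,D) \to 0$, shows that $E(\tau) \leq \epsilon_n$ for a sequence $\epsilon_n \to 0$ that does not depend on $c$ or $s$.

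If $\sigma_n \neq \tau_n$, then one of the $(e,m)$-tasks of $M_n$ concerns $\sigma$ and $\tau$, in one order or the other. By \eqref{sep} and the triangle inequality,
\[
\frac{|\sigma_n - \tau_n|}{m} \leq E(\sigma) + E(\tau) \leq 2\epsilon_n.
\]
Since $a(c) = a_s(c) + f_n(t_n)(c)$, it follows from (M1) that
\[
|y(c) - a(c)| \leq 2m\epsilon_n + 2^{-n}.
\]
By Lemma \ref{finite}, only finitely many coordinates ever belong to the support of a marker in a given position. So $n \to \infty$ as $c \to \infty$ in case (2). There are only finitely many values of $m$, and hence $y \approx a^U$.
\end{proof}

Theorem \ref{main} now follows from Lemmas \ref{gamma}, \ref{order}, \ref{down}, and \ref{up}.

\section{Further results}

In this section we consider the first-order theory of the c.e.\ coarse degrees and the Turing degrees of the sets in Theorem \ref{main}.

The theory of finite distributive lattices, viewed as partial orders, is hereditarily undecidable (see \cite{ELTT,N}). That is, no subset of this theory that contains all logically valid sentences is computable.

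\begin{corollary}
The partial orders of the c.e.\ uniform coarse degrees and of the c.e.\ nonuniform coarse degrees have undecidable first-order theories.
\end{corollary}

\begin{proof}
Fix one of these partial orders, and let $S$ be the set of sentences true in all of its principal initial segments. Then $S$ is many-one reducible to its theory and contains all valid sentences. By Theorem \ref{main}, every sentence in $S$ holds in all finite distributive lattices. So $S$ is not computable.
\end{proof}

The construction is compatible with prompt permitting. The promptly simple degrees include $\mathbf{0}'$ and some low degrees, and by \cite{AJSS} they are exactly the noncappable c.e.\ Turing degrees.

\begin{corollary}[to proof]
The sets in Theorem \ref{main} can be chosen in any given promptly simple Turing degree. In particular, every such degree contains a c.e.\ set of minimal coarse degree.
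\end{corollary}

\begin{proof}
Let $W$ be a c.e.\ set of promptly simple degree. We use prompt permitting in the following standard form (see \cite{AJSS} or \cite[Section XIII.1]{S}). At any stage, a computable construction may submit a number $x$ under a name $\nu$, and it learns effectively whether this request is granted. If it is granted, then some number $\leq x$ enters $W$ after that stage. If infinitely many numbers are submitted under one name, then one of these requests is granted.

Modify the construction in Section \ref{construction} as follows. Before diagonalizing, $M_n$ submits $c_n$. The name consists of $n$ and the last stage at which an earlier marker acted or was appended. If the request is refused, $M_n$ acts by removing itself and all later markers, without changing $a_s$. Before performing a separation task, $M_n$ submits $c_{n+1}$, under a name specifying this marker and this task. (If there is no later marker, then $a_s$ will not change and no request is needed.) If the request is refused, $M_n$ acts by removing all later markers, and the task remains unperformed.

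Suppose that the positions before $n$ are settled. All further diagonalization requests from position $n$ have the same name and increasing numbers, and they stop once one is granted. So there are finitely many of them. Likewise, each separation task of each marker in position $n$ is refused only finitely often. Thus Lemma \ref{finite} still holds. The rest of the verification is unchanged, since an available task still causes an action, and the last marker appended in a position is never refused permission to diagonalize.

Now $a_s(c)$ changes only when a request with $x \leq c$ is granted, so $W$ computes $a$. Finally, redefine each $A_U$ on the powers of $2$ so that $2^n \in A_U$ if and only if $n \in W$. The resulting set is c.e., is Turing equivalent to $W$, and is a coarse description of the original one.
\end{proof}

We do not know whether every nonzero c.e.\ Turing degree contains a c.e.\ set of minimal coarse degree. We also leave open whether a finite initial segment of the c.e.\ coarse degrees can be a nondistributive lattice, and whether the theory of these degrees is as complicated as true arithmetic.

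\end{document}
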